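\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Ch}{\mathsf{Ch}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\Large\bf Dirichlet forms as Dirichlet integrals: isometric\\[2mm]
embeddings into Hilbert and Euclidean spaces}

\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract.} We show that every symmetric Dirichlet form on
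a Lusin measurable space $E$ is the relaxation of $\int|\nabla\varphi|^2d\mu$,
for a suitable embedding of $E$ into $\ell^2$ and a finite measure $\mu$ with
compact support. If the strongly local part of the form has finite index
(martingale dimension) $k$, then $\ell^2$ can be replaced by $\R^N$ with
$N=\max(k+1,4)$. For $k\geq3$ this dimension is optimal. Every regular strongly
local symmetric form on a compact space turns out to be, after a time change,
the Cheeger energy of a metric inducing the topology. The norm of a
semi-Dirichlet form is a Dirichlet integral after an $h$-transform.}

\section*{Introduction}

Let $(E,\cb)$ be a Lusin measurable space, $m$ a $\sigma$-finite measure on it
and $(\ce,D(\ce))$ a symmetric Dirichlet form on $L^2(E,m)$. No topology enters
this definition, but one can always be supplied. Fukushima \cite{Fu} showed
that the form is isomorphic to a regular one. Beznea, Boboc and R\"ockner
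\cite{BBR} proved, for all semi-Dirichlet forms, that it becomes quasi-regular
on a Lusin topological space obtained by adding an $m$-negligible set to $E$.

One may ask for much more: does the form also produce a {\it geometry} in which
it is the Dirichlet integral, the example from which the axioms were
abstracted? Let $\HH$ be $\ell^2$ or $\R^N$, and let $C_b^\infty(\HH)$ be the
space of smooth functions of finitely many coordinates which are bounded
together with each derivative. If $E$ is a Borel subset of $\HH$ and $\mu$ is a
finite measure on $\HH$, put
\[
\Dir_\mu(u)=\inf\Big\{\liminf_n\int_{\HH}|\nabla\varphi_n|^2d\mu\ \Big|\
\varphi_n\in C_b^\infty(\HH),\ \varphi_n(0)=0,\ \varphi_n\to u\ m\mbox{-a.e.}\Big\}.
\]
The origin plays the role of the cemetery. Can we embed $E$ into $\HH$ and
choose $\mu$ so that
\begin{equation}\label{main}
D(\ce)=\{u\in L^2(E,m)\,|\ \Dir_\mu(u)<\infty\},\qquad
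\ce(u,u)=\Dir_\mu(u)\,?
\end{equation}
No coefficient matrix and no jump kernel is allowed, so the whole form has to
be encoded in one measure. Functionals of this type are the classical Dirichlet
forms of \cite{AR} and the energies with respect to a measure of \cite{BBS}.
Their analogue on a metric measure space is the Cheeger energy \cite{Ch}.

For strongly local forms the related question of being a Cheeger energy has
been studied mainly for a fixed measure and its intrinsic metric. In that
setting Sturm \cite{St} showed that the metric need not determine the form.
Criteria for a positive answer are given in \cite{KZ}, \cite{AGS2} and
\cite{AES}, and the Sierpi\'nski gasket with the Kusuoka measure is a positive
example \cite{Ki}, \cite{KZ}. For general strongly local forms one has
intrinsic metrics relative to energy dominant measures \cite{HKT}, and
coordinates in which the energy is written with a measurable coefficient matrix
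\cite{HT}. As for non-local forms, Camar-Eddine and Seppecher \cite{CS}
obtained them, on domains of dimension at least three, as Mosco limits of
isotropic Dirichlet integrals with varying weights.

We prove that \eqref{main} can always be achieved with $\HH=\ell^2$
(Theorem 4.2). Thus every symmetric Markov process arises, by killing at a
point and a time change, from the canonical diffusion of a measure on Hilbert
space. If the strongly local part of $\ce$ has index $k<\infty$ in the sense of
Hino \cite{Hi}, one can take $\HH=\R^N$ with $N=\max(k+1,4)$, whatever the size
of $E$. For instance, all pure jump forms are realized in $\R^4$. The dimension
is optimal for $k\geq 3$ (Proposition 4.3); we do not know the best value for
$k\leq2$. The same construction shows that every regular strongly local form on
a compact space is a Cheeger energy after a time change. This time change can
be taken arbitrarily small if there is a carr\'e du champ, but it cannot be
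omitted (Corollary 2.4 and the remark following it).

The paper is arranged in four sections. Section 1 collects the facts we use. In
Section 2 we embed local Dirichlet structures into $\ell^2$ by means of Nash's
spirals \cite{Na}. Here the spirals have two tasks: they correct the metric in
the directions seen by the form, and they make all other directions infinitely
long. In Section 3 we reduce the dimension, combining the Nash--Kuiper theorem
with a random projection in the manner of Federer and Fleming \cite{FF} and a
Lipschitz truncation (cf.\ \cite{AF}). In Section 4 jumps are replaced by
cables, as is customary for graphs \cite{Va}, and we deduce the results on
symmetric and semi-Dirichlet forms. Two lemmas in Euclidean space are proved in
the Appendix.

\section{Preliminaries on Dirichlet forms and Cheeger energies}

\noindent{\bf Local structures}

By a {\it local structure} (cf.\ \cite{BH}) we mean a quadruple
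$(X,\nu,\D,\gamma)$, where $\nu$ is a finite measure on a measurable space $X$,
$\D$ is a dense subspace of $L^2(\nu)$ and $\gamma:\D\times\D\to L^1(\nu)$ is
symmetric and bilinear with $\gamma(u):=\gamma(u,u)\geq0$. We put
$\ce(u,v)=\int\gamma(u,v)d\nu$ and require that $\D$ be a separable Hilbert
space for $\ce+(\cdot,\cdot)_{L^2(\nu)}$. We also require the chain rule: if
$H\in\D^M$ and $\varphi\in C^1(\R^M)$ has bounded gradient, then
$\varphi\circ H\in\D$ and
\[
\gamma(\varphi\circ H,v)=\sum_i(\partial_i\varphi\circ H)\,\gamma(H_i,v),
\qquad v\in\D .
\]
Norms $\|\cdot\|_p$ refer to $\nu$, and matrices carry the operator norm. For
$H\in\D^M$ we set
\[
\gamma[H]=(\gamma(H_i,H_j))_{i,j},\qquad
|dH|=\|\gamma[H]\|^{1/2}=\sup_{|a|=1}\gamma(a\cdot H)^{1/2}.
\]
The structure has {\it index at most $k$} if all the matrices $\gamma[H]$ have
rank at most $k$ a.e. A {\it core} is a dense subspace $\cc$ of $\D$ consisting
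of bounded functions and stable under smooth functions of several variables.
The set $\D_b$ of all bounded elements of $\D$ is a core. We shall use the
following facts.

$i)$ If $u_n\in\D$, $|du_n|\leq g_n$, and $u_n\to u$, $g_n\to g$ in $L^2(\nu)$,
then $u\in\D$ and $|du|\leq g$. Indeed, convex combinations of the tails of
$(u_n)$ converge to $u$ in $\D$.

$ii)$ $|du|=0$ a.e.\ on $[u=0]$. To see this apply $i)$ to $\theta_n\circ u$,
where $\theta_n$ tends uniformly to the identity, $0\leq\theta_n'\leq1$ and
$\theta_n'(0)=0$.

$iii)$ Let $H\in\D^M$. If $f:\R^M\to\R$ is $\Lambda$-Lipschitz, then
$f\circ H\in\D$ and $|d(f\circ H)|\leq\Lambda|dH|$, by mollification and $i)$.
If $f$ is an $\R^N$-valued map with $f\circ H\in\D^N$ which is
$\Lambda$-Lipschitz on a Borel set $A$, the same inequality holds a.e.\ on
$[H\in A]$. This follows from $ii)$ and McShane's extension of the functions
$a\cdot f|_A$.

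$iv)$ If $\cc$ is a core and $A$ is measurable, there is $b\in\cc$ with
$0\leq b\leq1$ and $b=1_A$ outside a set of arbitrarily small measure. One
approximates $1_A$ in $L^2(\nu)$ and composes with a smooth function equal to
$0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

\medskip
\noindent{\bf Quasi-regular forms}

Let $(\ce,D(\ce))$ be a quasi-regular symmetric Dirichlet form on $L^2(E_1,m)$.
We denote by $D_e$ its extended Dirichlet space, whose elements are taken
quasi-continuous and equal to zero at the cemetery $\Delta$, and we put
$E_\Delta=E_1\cup\{\Delta\}$. For the next three assertions see
\cite[Sections 1.1, 1.4, 4.3 and 5.2]{CF} and \cite{Sc}.

$v)$ $D(\ce)=D_e\cap L^2(m)$. If $u_n\in D_e$ converge $m$-a.e.\ to a finite
function $u$ and $\liminf_n\ce(u_n,u_n)<\infty$, then $u\in D_e$ and
$\ce(u,u)\leq\liminf_n\ce(u_n,u_n)$.

$vi)$ (Beurling--Deny formula.) For $u\in D_e$,
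\[
\ce(u,u)=\Gamma(u,u)(E_1)+\int_{E_\Delta\times E_\Delta}(u(x)-u(y))^2J(dx,dy).
\]
Here $\Gamma$ denotes the energy measures of the strongly local part, which
satisfy the chain rule, and the $\sigma$-finite measure $J$ includes the killing
measure as its part on $E_1\times\{\Delta\}$. The energy measures and the
marginals of $J$ charge no exceptional set.

$vii)$ (Time change.) If a finite measure $\nu_0$ on $E_1$ charges no
exceptional set and $m\ll\nu_0$, then $(\ce,D_e\cap L^2(\nu_0))$ is a Dirichlet
form on $L^2(\nu_0)$.

Take a dense sequence $(u_n)$ in $D(\ce)$ and $c_n>0$ such that
$\Gamma_o=\sum_nc_n\Gamma(u_n,u_n)$ is finite. Then $\Gamma(u,v)\ll\Gamma_o$
for all $u,v\in D_e$. The {\it index} of the form is the least $k\leq\infty$
such that all matrices $(d\Gamma(v_i,v_j)/d\Gamma_o)_{i,j}$, $v_i\in D_e$, have
rank at most $k$ $\Gamma_o$-a.e. For regular strongly local forms it is the
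martingale dimension of the diffusion \cite{Hi}, which is finite under
sub-Gaussian heat kernel estimates \cite{EM}.

\medskip
\noindent{\bf Cheeger energies}

Let $\mu$ be a finite measure on a complete separable metric space $Y$. For a
Lipschitz function $f$ let $\lip f(y)$ be the infimum of the Lipschitz constants
of $f$ on the neighbourhoods of $y$. The {\it Cheeger energy} of $g\in L^2(\mu)$
is
\[
\Ch_\mu(g)=\inf\Big\{\liminf_n\int(\lip f_n)^2d\mu\ \Big|\
f_n\mbox{ bounded Lipschitz},\ f_n\to g\mbox{ in }L^2(\mu)\Big\},
\]
and $W^{1,2}(Y,\mu)=[\Ch_\mu<\infty]$. For $g$ in this space
$\Ch_\mu(g)=\int|Dg|^2d\mu$, where the {\it minimal gradient} $|Dg|$ is the
$L^2(\mu)$-limit of $\lip f_n$ along an optimal sequence. This agrees with the
definitions by upper gradients along curves given in \cite{Ch} and \cite{Sh};
see \cite{AGS1}.

\section{Isometric embeddings into Hilbert space}

In this section and the next $(X,\nu,\D,\gamma)$ is a local structure. A {\it
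short pair} in $\HH$ is a pair $(F,\rho)$, where $F:X\to\HH$ has relatively
compact range and coordinates in $\D$, $1\leq\rho\in L^1(\nu)$, and
$|d(F_1,\dots,F_n)|^2\leq\rho$ for all $n$. For $\varphi\in C^\infty_b(\HH)$ the
chain rule gives
\begin{equation}\label{short}
\ce(\varphi\circ F,\varphi\circ F)\leq
I(\varphi,F,\rho):=\int(|\nabla\varphi|^2\circ F)\,\rho\,d\nu .
\end{equation}
We call a short pair an {\it isometric embedding} if for every $u\in\D$ there
are $\varphi_n\in C_b^\infty(\HH)$ such that
\begin{equation}\label{iso}
\|\varphi_n\circ F-u\|_2\to0,\qquad\limsup_nI(\varphi_n,F,\rho)\leq\ce(u,u).
\end{equation}
If $u$ is bounded, a smooth truncation makes the $\varphi_n$ uniformly bounded.

The basic step makes \eqref{short} almost an equality for one prescribed
function.

\begin{prop}
Let $\cc$ be a core, $(F,\rho)$ a short pair with $F\in\cc^n$, $u\in\cc$ and
$\delta>0$. Then there are a short pair $(H,\rho')$ in some $\R^M$, with
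$H=(F,h)\in\cc^M$, and $\varphi\in C_b^\infty(\R^M)$ such that
\[
|h|\leq\delta,\quad\rho'\geq\rho,\quad\|\rho'-\rho\|_1<\delta,\quad
\varphi\circ H=u,\quad I(\varphi,H,\rho')<\ce(u,u)+\delta .
\]
\end{prop}

\begin{proof}
Put $W=(F,cu)$ and $\rho_1=(1+c)(\rho+c^2\gamma(u))$, where $c>0$ is so small
that $|cu|\leq\delta/2$ and $\|\rho_1-\rho\|_1<\delta$. Then $u=a\cdot W$ with
$a=(0,\dots,0,1/c)$. Since $|dW|^2\leq|dF|^2+c^2\gamma(u)$, the matrix
$G=\gamma[W]/\rho_1$ satisfies $0\leq G\leq(1+c)^{-1}$. Choose
$0<\tau<c/(1+c)$ with $\tau|a|^2\|\rho_1\|_1<\delta$ and let $B=(G+\tau)^{-1}$.
Then
\[
1\leq B\leq\tau^{-1},\qquad\|G^{1/2}BG^{1/2}\|\leq1,\qquad
\int(a\cdot B^{-1}a)\rho_1d\nu<\ce(u,u)+\delta .
\]
The field $B-1$ is a uniform limit of simple fields of nonnegative matrices,
and each of those is a finite sum $\sum_j1_{A_j}v_jv_j^T$ with constant vectors
$v_j\in\R^{n+1}$. By $iv)$ we can therefore approximate $B$ in
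$L^1(\rho_1\nu)$ by fields
\[
\widetilde B=1+\sum_{j=1}^lb_j^2\,v_jv_j^T,\qquad b_j\in\cc,\quad0\leq b_j\leq1 .
\]
Let $\rho_2=\rho_1(1+\|\widetilde B-B\|)$. We have $\|\widetilde B^{-1}\|\leq1$
and $\|\widetilde B^{-1}-B^{-1}\|\leq\|\widetilde B-B\|$. Hence, if the
approximation is close enough,
\begin{equation}\label{rho2}
\|\rho_2-\rho\|_1<\delta,\qquad
\int(a\cdot\widetilde B^{-1}a)\rho_2\,d\nu<\ce(u,u)+\delta .
\end{equation}
Identifying $\R^2$ with $\mathbb C$, we define for $\lambda>0$
\[
H=(W,Z_1,\dots,Z_l),\qquad Z_j=\lambda^{-1}b_j\,e^{i\lambda v_j\cdot W},\qquad
\rho'=\rho_2+\lambda^{-2}\sum_j\gamma(b_j).
\]
Fix $\lambda$ so large that $|(Z_1,\dots,Z_l)|\leq\delta/2$ and that
\eqref{rho2} holds with $\rho'$ instead of $\rho_2$.

We check that $(H,\rho')$ is short. By the chain rule
$dZ_j=e^{i\lambda v_j\cdot W}(\lambda^{-1}db_j+ib_j\,v_j\cdot dW)$. So for a
unit vector $e$ we have at each point
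\[
d(e\cdot H)=\Big(p+\sum_j\alpha_jb_jv_j\Big)\cdot dW+\lambda^{-1}\sum_j\beta_j\,db_j,
\qquad|p|^2+|\alpha|^2+|\beta|^2=1 .
\]
The linear map $T(p,\alpha)=p+\sum_j\alpha_jb_jv_j$ satisfies
$TT^*=\widetilde B$, whence
$\rho_1\|G^{1/2}T\|^2=\rho_1\|G^{1/2}\widetilde BG^{1/2}\|\leq\rho_2$. The
Cauchy--Schwarz inequality now gives $\gamma(e\cdot H)\leq\rho'$.

To construct $\varphi$, define real smooth functions $r_j,s_j$ and a vector
field $y$ of $(w,z)\in\R^{n+1}\times\mathbb C^l$ by
\[
z_je^{-i\lambda v_j\cdot w}=\lambda^{-1}r_j+is_j,\qquad
y=\Big(1+\sum_jr_j^2v_jv_j^T\Big)^{-1}a,
\]
and set $\varphi=a\cdot w+\sum_jr_j(v_j\cdot y)\,s_j$, cut off outside a ball
containing $H(X)$. Note that $\nabla_ws_j=-r_jv_j$ and $|\nabla_{z_j}s_j|=1$.
Since $s_j\circ H=0$ and $r_j\circ H=b_j$, we get $\varphi\circ H=u$. At the
points of $H(X)$ we also get
$\nabla_w\varphi=a-\sum_jb_j^2(v_j\cdot y)v_j=y$ and
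\[
|\nabla\varphi|^2=|y|^2+\sum_jb_j^2(v_j\cdot y)^2=y\cdot\widetilde By
=a\cdot\widetilde B^{-1}a .
\]
The bound on $I(\varphi,H,\rho')$ is thus \eqref{rho2} for $\rho'$.
\end{proof}

\begin{thm}
For every $\delta>0$ the structure $(X,\nu,\D,\gamma)$ has an isometric
embedding $(F,\rho)$ into $\ell^2$ with $\|\rho-1\|_1<\delta$. Given a core
$\cc$ and a countable set $\cc_o\subset\cc$, one can arrange that $F$ is a
uniform limit of maps with finitely many coordinates, all in $\cc$, and that
every element of $\cc_o$ is a multiple of a coordinate of $F$.
\end{thm}

\begin{proof}
Let $(u_n)_{n\geq1}\subset\cc$ be dense in $\D$, contain $\cc_o$, and repeat each
of its terms infinitely often. Start from $(F^0,\rho_0)=(0,1)$ and let
$(F^n,\rho_n)$ and $\varphi_n$ be given by Proposition 2.1 for
$(F^{n-1},\rho_{n-1})$, $u_n$ and $\delta_n$. Here $\delta_n<2^{-n}\delta$ is
chosen so that $\delta_n\sup|\nabla\varphi_l|^2\leq2^{-n}$ for $l<n$. Each step
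only appends coordinates. The maps $F^n$ converge uniformly to a map
$F:X\to\ell^2$, which therefore has relatively compact range, and
$\rho_n\nearrow\rho$ with $\|\rho-1\|_1<\delta$. The pair $(F,\rho)$ is short,
$\varphi_l\circ F=u_l$ and
$I(\varphi_l,F,\rho)\leq\ce(u_l,u_l)+\delta_l+2^{-l}$. Given $u\in\D$, a
subsequence of $(u_l)$ converging to $u$ in $\D$ yields \eqref{iso}.
\end{proof}

\begin{prop}
Let $(F,\rho)$ be an isometric embedding into $\HH$, $\mu$ the image of
$\rho\nu$ under $F$, and $Y\supset F(X)$ a closed subset of $\HH$ with the
induced distance. Then $g\mapsto g\circ F$ is a unitary map from $L^2(\mu)$ onto
$L^2(\rho\nu)$. It takes $W^{1,2}(Y,\mu)$ onto $\D\cap L^2(\rho\nu)$, and
\[
\gamma(g\circ F)=\rho\,|Dg|^2\circ F,\qquad\ce(g\circ F,g\circ F)=\Ch_\mu(g).
\]
\end{prop}

\begin{proof}
The map is an isometry. For $u\in\D_b$ take uniformly bounded $\varphi_n$ in
\eqref{iso}. Then $\varphi_n\circ F\to u$ in $L^2(\rho\nu)$, so $u=g\circ F$
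for some $g$, and $\Ch_\mu(g)\leq\ce(u,u)$. By $iv)$ the map is onto. By
truncation and the lower semicontinuity of $\Ch_\mu$, the last inequality holds
whenever $u=g\circ F\in\D\cap L^2(\rho\nu)$.

If $f$ is bounded and $\Lambda$-Lipschitz on $\HH$, then $iii)$ and $i)$, applied
to the functions $f(F_1,\dots,F_n,0,\dots)$, give $f\circ F\in\D$ and
$|d(f\circ F)|\leq\Lambda\rho^{1/2}$. Using McShane's extension and $ii)$ on a
countable base of $Y$, we get $|d(f\circ F)|\leq\rho^{1/2}(\lip f)\circ F$ for
every bounded Lipschitz function $f$ on $Y$. By $i)$, each $g\in W^{1,2}(Y,\mu)$
satisfies $g\circ F\in\D$ and $\gamma(g\circ F)\leq\rho|Dg|^2\circ F$. The
integrals satisfy the opposite inequality by the first part, so equality holds
a.e.
\end{proof}

\begin{cor}
Let $(\ce,D(\ce))$ be a regular strongly local symmetric Dirichlet form on
$L^2(E,m)$, with $E$ compact metrizable. Then there are a metric $d$ inducing
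the topology of $E$ and a finite measure $\mu\geq m$ charging no exceptional
set, such that the time changed form $(\ce,D_e\cap L^2(\mu))$ is the Cheeger
energy of $(E,d,\mu)$ and $\Gamma(u,u)=|Du|^2\mu$. The space $(E,d)$ is isometric
to a subset of $\ell^2$. If $\Gamma_o\ll m$ and $\delta>0$, one can take
$\mu=\rho m$ with $\int(\rho-1)dm<\delta$.
\end{cor}

\begin{proof}
Let $\nu=m$ if $\Gamma_o\ll m$, and $\nu=m+\Gamma_o$ otherwise. We have
$1\in D(\ce)$ and $\ce(1,1)=0$. By $vi)$ and $vii)$, $\D=D_e\cap L^2(\nu)$ and
$\gamma=d\Gamma/d\nu$ form a local structure. The set $\cc=D(\ce)\cap C(E)$ is a
core, because a bounded element of $D(\ce)$ is the limit, in $D(\ce)$ and
quasi-everywhere, of a uniformly bounded sequence in $\cc$. Apply Theorem 2.2
with a set $\cc_o$ separating the points. Then $F$ is continuous and injective,
and Proposition 2.3 gives the assertion with $d(x,y)=|F(x)-F(y)|$ and
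$\mu=\rho\nu$.
\end{proof}

\begin{remark*}
$a)$ It follows that the energy of any such form, for example that of Brownian
motion on a Sierpi\'nski carpet, can be computed by upper gradients along
rectifiable curves. We do not claim that $d$ is geodesic or that $\mu$ is
doubling.

$b)$ The time change is needed, for the reason found in \cite{St}. Let $m$ be
Lebesgue measure on $E=[0,1]^2$, and let $U$ be a relatively open set with
$m(U)<1$ containing all segments with rational end points. Put
$\ce(u,u)=\frac12\int(1+1_U)|\nabla u|^2dm$ on $H^1$. If Corollary 2.4 held with
$\mu=m$, the continuous functions $d(x,\cdot)$ would have Euclidean gradient at
most $1$ on $U$, and hence $d(x,y)\leq|x-y|$. This would give
$\Ch_m(u)\geq\int|\nabla u|^2dm$, which exceeds $\ce(u,u)$ for $u(x)=x_1$.

$c)$ For an isometric embedding the operator $G=\gamma[F]/\rho$ is a.e.\ an
orthogonal projection of $\HH$, which explains the name. Indeed, take $u=F_i$ in
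\eqref{iso}. By \eqref{short}, $\varphi_n\circ F\to F_i$ in $\D$, so in
$L^2(\rho\nu;\HH)$ we have $G^{1/2}(\nabla\varphi_n\circ F)\to G^{1/2}e_i$ and
$(1-G)^{1/2}(\nabla\varphi_n\circ F)\to0$. Hence $G(1-G)=0$.
\end{remark*}

\section{Finite index and embeddings into Euclidean space}

Until Theorem 3.5 we assume that the structure has index at most $k$, where
$k\geq3$. We put $N=k+1$, let $M\geq N$, and denote by $L:\R^M\to\R^N$ the
projection on the first $N$ coordinates. Our aim is to remove the coordinates
added by Proposition 2.1. We first push most of the mass onto finitely many
planes.

\begin{lem}
Let $(H,\rho)$ be a short pair in $\R^M$ and $\eta>0$. Then there are a short
pair $(H',\rho')$ in $\R^M$ and a finite union $\Pi$ of affine $k$-planes such
that $|H'-H|\leq\eta$, $\|\rho'-\rho\|_1<\eta$ and
$\int_{[H'\notin\Pi]}\rho'd\nu<\eta$.
\end{lem}

\begin{proof}
Let $0<\alpha<1$. Choose a smooth $1$-periodic function $s$ with $s(t)=-t$ for
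$|t|\leq\frac12(1-\alpha/M)$, put $\Lambda=\sup|s'|\geq1$, and let $s$ act on
$\R^M$ coordinatewise. Take an $(\alpha/\Lambda)$-net $Q_1,\dots,Q_l$ in the set
of orthogonal projections of rank $M-k$. Since $\gamma[H]$ has rank at most $k$,
there is a measurable partition $A_1,\dots,A_l$ of $X$ with
$|d(Q_jH)|\leq(\alpha/\Lambda)\rho^{1/2}$ a.e.\ on $A_j$. By $iv)$ there are
$b_j\in\D$, $0\leq b_j\leq1$, such that $b_j=1_{A_j}$ for all $j$ outside a set
$A_0$ with $\int_{A_0}\rho\,d\nu\leq(\alpha/l\Lambda)^2$. For $\lambda>0$ and
$\omega\in[0,1]^M$ put
\[
H'=H+\lambda^{-1}\sum_jb_j\,s(\lambda Q_jH+\omega).
\]
By the chain rule
\[
|d(H'-H)|\leq g:=(\alpha+l\Lambda1_{A_0})\rho^{1/2}
+\lambda^{-1}\sup_{\R^M}|s|\sum_j|db_j| .
\]
Fix $\lambda$ so large that $|H'-H|\leq\eta$ and
$\|g\|_2\leq\alpha(\|\rho\|_1^{1/2}+2)$. The pair $(H',\rho')$ with
$\rho'=(\rho^{1/2}+g)^2$ is short for every $\omega$.

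At a point of $A_j\setminus A_0$ we have, with $z=\lambda Q_jH+\omega$,
\[
H'=(1-Q_j)H+\lambda^{-1}(z+s(z)-\omega),
\]
and $z+s(z)\in\mathbb Z^M$ except for a set of $\omega$ of measure at most
$\alpha$. When $z+s(z)\in\mathbb Z^M$, the point $H'$ lies on a plane
$\ker Q_j+\lambda^{-1}(p-\omega)$ with $p$ in a fixed finite subset of
$\mathbb Z^M$. Let $\Pi$ be the union of these planes. By Fubini's theorem there
is $\omega$ with $\int_{[H'\notin\Pi]}\rho\,d\nu\leq\alpha\|\rho\|_1+\alpha^2$.
It remains to take $\alpha$ small.
\end{proof}

The next two lemmas are proved in the Appendix. A {\it $k$-ball} is a closed
ball of an affine $k$-plane, and $B^\circ$ denotes its relative interior.

\begin{lem}
Let $\sigma$ be a finite measure on $\R^M$, $\Pi$ a finite union of affine
$k$-planes and $\eta>0$. Then there are disjoint $k$-balls $B_1,\dots,B_l$ with
$\sigma(\Pi\setminus\bigcup_iB_i^\circ)<\eta$ and a $C^1$ map
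$\Psi:\R^M\to\R^N$ with the following properties.

$a)$ $\|D\Psi(y)\|\leq4$ and $|\Psi(y)-Ly|\leq\eta(1+|y|)$ for all $y$.

$b)$ $\Psi$ is injective on $\bigcup_iB_i$, and at each point of $B_i$ its
differential is isometric on the directions of $B_i$.
\end{lem}

Let $\Sigma$ be a simplicial complex on a finite vertex set $V$. We give $\R^V$
the $\ell^1$-norm and denote by $|\Sigma|$ the set of probability vectors
$t\in\R^V$ with $\supp t\in\Sigma$. Let $Y:\R^V\to\R^N$ and $g:\R^V\to\R$ be
linear, with $Y$ injective on each simplex. For $S\in\Sigma$ let $a_S\in\R^N$ be
the gradient of the affine function $g\circ Y^{-1}$ on the image of the simplex
$S$; it is a vector parallel to that image. We put $a(t)=a_{\supp t}$. The
following lemma says when the self-intersections of $Y(|\Sigma|)$ cost no energy.

\begin{lem}
Let $\sigma'$ be a finite measure on $|\Sigma|$. Suppose that there are
$\lambda_n\to\infty$ and Borel sets $Z_n$ such that
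$\sup_n\lambda_n^2\sigma'(Z_n)<\infty$ and $|t-t'|\leq\lambda_n|Yt-Yt'|$ for
$t,t'\in|\Sigma|\setminus Z_n$. Then there are $\varphi_n\in C_b^\infty(\R^N)$
with $\varphi_n\circ Y\to g$ and $\nabla\varphi_n\circ Y\to a$ in $L^2(\sigma')$.
\end{lem}

\begin{prop}
Let $(H,\rho)$ be a short pair in $\R^M$, $\varphi\in C_b^\infty(\R^M)$ and
$\delta>0$. Then there are a short pair $(F',\rho')$ in $\R^N$ and
$\varphi'\in C_b^\infty(\R^N)$ such that
\begin{gather*}
\sup|F'-LH|+\|\rho'-\rho\|_1+\|\varphi'\circ F'-\varphi\circ H\|_2<\delta,\\
I(\varphi',F',\rho')<I(\varphi,H,\rho)+\delta .
\end{gather*}
\end{prop}

\begin{proof}
Let $0<\eta<1$. The letter $C$ stands for constants depending only on $M$,
$\varphi$, $\sup|H|$ and $\|\rho\|_1$. It is enough to obtain the conclusion with
$C\eta$ instead of $\delta$. Replacing $(H,\rho)$ by the pair from Lemma 3.1
changes all the quantities involved by at most $C\eta$. So we may assume that
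the image $\sigma$ of $\rho\nu$ under $H$ satisfies
$\sigma(\R^M\setminus\bigcup_iB_i^\circ)<2\eta$, with $B_i$ and $\Psi$ as in
Lemma 3.2. Let $\Omega$ be a closed ball of $\R^M$ containing $H(X)$ and all
$B_i$ in its interior. The mesh size $r\in(0,\eta)$ below is taken small in terms
of all these objects.

\smallskip
{\it Step 1: a complex.} For each $i$ let $T_i$ be the image of the standard
(Freudenthal) triangulation of the cubical grid $r\mathbb Z^M$ under an isometry
of $\R^M$ which takes $\R^k\times\{0\}$ onto the plane of $B_i$. This plane is a
subcomplex of $T_i$. Fix, independently of $r$, a Lipschitz partition of unity
$\theta_1,\dots,\theta_l$ on $\R^M$ such that $\theta_i=1$ on $B_i$ and
$\theta_2,\dots,\theta_l$ have disjoint compact supports. For $v=(i,p)$, where
$p$ is a vertex of $T_i$, put $p_v=p$ and let $\chi_v$ be the product of
$\theta_i$ and the piecewise affine hat function of $p$ in $T_i$. Let $V$ be the
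finite set of those $v$ for which $\chi_v$ does not vanish identically on
$\Omega$, and let $\chi=(\chi_v)_{v\in V}$.

For small $r$ the following holds on $\Omega$. We have $\sum_v\chi_v=1$, each
$\chi_v$ is $C/r$-Lipschitz, and $\chi_v(y)>0$ implies $|y-p_v|\leq Cr$. At most
$2M+2$ of the $\chi_v$ are positive at a given point, and at most $C$ of them in
a small neighbourhood of that point.

Call $v=(i,p)$ {\it flat} if $p\in B_i$, and call $S\subset V$ flat if all its
elements are. Let $\Sigma$ consist of the nonempty sets $S\subset V$ such that
\begin{center}
the $\chi_v$, $v\in S$, are all positive at some point of $\Omega$,\\
and $S$ is flat or has at most three elements.
\end{center}
This is a simplicial complex. Let $\Sigma_0$ be its subcomplex of flat sets, and
let $K$ be the union over $i$ of the simplices of $T_i$ contained in $B_i$. The
balls are convex and at positive distance from each other. Hence for small $r$
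the elements of $\Sigma_0$ are exactly the vertex sets of these simplices, and
$\chi$ maps $K$ bijectively onto $|\Sigma_0|$ by barycentric coordinates. Also
$\sigma(\Omega\setminus K)<3\eta$ for small $r$.

\smallskip
{\it Step 2: projection onto the complex.} Let $w_v$, $v\in V$, be independent
and uniformly distributed in $[1,2]$. On $\Omega$ define
\[
\tau=\max_{\emptyset\neq S\notin\Sigma}\ \min_{v\in S}w_v\chi_v,\qquad
q_v=(\chi_v-\tau/w_v)^+,\qquad q=\sum_vq_v\leq1,
\]
and $R=(q_v/q)_{v\in V}$ on $[q>0]$. By the definition of $\tau$, the set
$\{v\,|\,w_v\chi_v(y)>\tau(y)\}$ is empty or belongs to $\Sigma$. So $R$ takes
its values in $|\Sigma|$. On $K$ we have $\tau=0$, $q=1$ and $R=\chi$. The
functions $\tau$ and $q_v$ are $C/r$-Lipschitz, and therefore $R$ is
$C/(rq(y))$-Lipschitz near each point $y$ with $q(y)>0$.

Fix $y\in\Omega$ and let $x_1\geq x_2\geq\dots$ be the numbers $w_v\chi_v(y)$ in
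decreasing order. A set $S\notin\Sigma$ on which they are all positive has at
least four elements. Hence $\tau(y)\leq x_4$ and $q(y)\geq(x_1-x_4)/2$. Moreover
$x_1\geq1/(2M+2)$. If $q(y)<s\leq1/(8M+8)$, then four of the variables
$w_v\chi_v(y)$, each with $\chi_v(y)\geq1/(8M+8)$, lie within $2s$ of each other.
They are independent and have densities bounded by $C$. Thus
$\mathbf P[q(y)<s]\leq Cs^3$, and $\mathbf E\,q(y)^{-2}\leq C$. By Fubini's
theorem we can fix $(w_v)$ so that
\begin{equation}\label{q}
\int_{\Omega\setminus K}q^{-2}d\sigma\leq C\eta .
\end{equation}
In particular $R\circ H$ is defined a.e. The maps $R_s=(q_v/\max(q,s))_v$, $s>0$,
are Lipschitz on $\Omega$ and obey the same local bound as $R$. By $iii)$,
$|d(R_s\circ H)|\leq C\rho^{1/2}/(r\,q\circ H)$, and the right side is in
$L^2(\nu)$ by \eqref{q}. Letting $s\to0$, we get $R\circ H\in\D^V$ from $i)$.

\smallskip
{\it Step 3: the map into $\R^N$.} Let $\xi_v=0$ for flat $v$, and let the other
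$\xi_v$ be independent and uniformly distributed in the unit ball of $\R^N$.
From now on $\mathbf P$ and $\mathbf E$ refer to $\xi$. Put
\[
y_v=\Psi(p_v)+r\xi_v,\qquad Yt=\sum_vt_vy_v,\qquad g(t)=\sum_vt_v\varphi(p_v),
\qquad F'=Y\circ R\circ H,
\]
with $F'=LH$ on the null set $[q\circ H=0]$. Then
\begin{equation}\label{close}
|F'-LH|\leq C\eta,\qquad|g\circ R\circ H-\varphi\circ H|\leq C\eta\quad\mbox{a.e.}
\end{equation}

On $K\cap B_i$ the maps $Y\circ\chi$ and $g\circ\chi$ are the piecewise affine
interpolants of $\Psi$ and $\varphi$ on $T_i$. As $r\to0$, these interpolants
converge to $\Psi$ and $\varphi$ on the convex set $B_i$, uniformly and in the
Lipschitz seminorm. By Lemma 3.2 $b)$, $\Psi$ is bi-Lipschitz on $\bigcup_iB_i$.
We can therefore fix $r$ so small that $Y\circ\chi$ is bi-Lipschitz on $K$, is
$(1+\eta)$-bi-Lipschitz on each simplex of $K$, and
\begin{equation}\label{flat}
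|a(\chi(y))|\leq|\nabla\varphi(y)|+\eta\qquad(y\in K).
\end{equation}

Near a point $y$ with $q(y)>0$ we have
$Y\circ R=\Psi(y)+\sum_vR_v\,(y_v-\Psi(y))$, and $|y_v-\Psi(y)|\leq Cr$ for the
vertices which occur. So $Y\circ R$ is $C/q(y)$-Lipschitz near $y$, for all
$\xi$. By $iii)$, $(F',\rho')$ is a short pair if we set
\[
\rho'=(\kappa\circ H)\rho,\qquad\kappa=(1+\eta)^2\mbox{ on }K,\qquad
\kappa=Cq^{-2}\mbox{ on }\Omega\setminus K,
\]
with a suitable $C\geq1$. By \eqref{q}, $\|\rho'-\rho\|_1\leq C\eta$. Let
$\sigma'$ be the image of $\kappa\sigma$ under $R$, that is, the image of
$\rho'\nu$ under $R\circ H$. Neither $\rho'$ nor $\sigma'$ depends on $\xi$.

We claim that, for every $S\in\Sigma$, the map $Y$ is a.s.\ injective on the
simplex $S$ and $\mathbf E|a_S|^2\leq C$. For flat $S$ this follows from
\eqref{flat}, and it is trivial for a vertex. For an edge $\{v,v'\}$ put
$b=|y_v-y_{v'}|$. Then $|a_S|\leq Cr/b$ and $\mathbf E(r/b)^2\leq C$, because
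either one end point is random or the edge is flat and $b\geq r/2$. Finally let
$S=\{v,v',v''\}$ with $v''$ not flat, and let $h$ be the distance from $y_{v''}$
to the line through $y_v$ and $y_{v'}$. The sides of the triangle and the
differences of $g$ at its vertices are at most $Cr$, so $|a_S|\leq Cr^2/(bh)$.
The line has codimension $N-1\geq3$, whence
$\mathbf E[(r/h)^2\,|\,\xi_v,\xi_{v'}]\leq C$. This proves the claim. Together
with \eqref{q} it gives
$\mathbf E\int_{\Omega\setminus K}|a\circ R|^2\kappa\,d\sigma\leq C\eta$. Using
\eqref{flat} on $K$, we see that with probability at least $1/2$
\begin{equation}\label{energy}
\int|a|^2d\sigma'\leq\int|\nabla\varphi|^2d\sigma+C\eta=I(\varphi,H,\rho)+C\eta .
\end{equation}

\smallskip
{\it Step 4: self-intersections.} In this step the positive constants $c'$ and
$C'$ may depend on everything fixed so far, but not on $\xi$, $s$, $t$ or $t'$.
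Note that $\|Y\|\leq C'$. By Step 3,
\begin{equation}\label{bilip}
|t-t'|\leq C'|Yt-Yt'|\qquad(t,t'\in|\Sigma_0|).
\end{equation}
For $z\in\R^V$ let $z^*$ be its part on the vertices which are not flat. We show
that
\begin{equation}\label{split}
|z|\leq C'(|Yz|+|z^*|)\qquad\mbox{for }z=t-t',\quad t,t'\in|\Sigma| .
\end{equation}
Let $t_0$ and $t_0'$ be the flat parts of $t$ and $t'$, with masses
$\alpha\geq\alpha'$, say. Put $z_0=(\alpha'/\alpha)t_0-t_0'$, or $z_0=0$ if
$\alpha'=0$. Then $z_0$ is a multiple of a difference of two points of
$|\Sigma_0|$, so $|z_0|\leq C'|Yz_0|$. Also
$|z-z_0|\leq|z^*|+\alpha-\alpha'\leq2|z^*|$. This gives \eqref{split}.

For $s>0$ let $Z(s)$ be the relatively open set of all $t\in|\Sigma|$ such that
$|Yt-Yt'|<s|t-t'|$ for some $t'\in|\Sigma|$ whose support has at most three
elements. Fix $t$ and let $s$ be small. If $t\in Z(s)$, then by \eqref{split}
there are a set $S$ of at most three vertices and a vector $z$ with $|Yz|<s$ in
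\[
U_S=\{z\in\operatorname{span}\{t-e_v\,|\,v\in S\}\ |\ |z|=1,\ |z^*|\geq c'\}.
\]
The set $U_S$ lies in a sphere of dimension at most two, so it contains an
$s$-net with at most $C's^{-2}$ points, and one of them satisfies
$|Yz|\leq C's$. For fixed $z\in U_S$ this last event has probability at most
$C's^N$: choose a vertex $v$ which is not flat and has $|z_v|\geq c'/|V|$, and
condition on all the variables except $\xi_v$. Since $N\geq4$, we obtain
$\mathbf P[t\in Z(s)]\leq C's^{N-2}\leq C's^2$. By Fubini's theorem and Fatou's
lemma,
\begin{equation}\label{weak}
\liminf_nn^2\sigma'(Z(1/n))<\infty\qquad\mbox{a.s.}
\end{equation}

Fix $\xi$ such that $Y$ is injective on each simplex and \eqref{energy} and
\eqref{weak} hold. Given two points of $|\Sigma|$, either both are in
$|\Sigma_0|$, or one of them has a support of at most three elements. By
\eqref{bilip} it follows that $|t-t'|\leq n|Yt-Yt'|$ for $t,t'\notin Z(1/n)$ and
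large $n$. Lemma 3.3, applied along a subsequence, provides
$\varphi'\in C^\infty_b(\R^N)$ with $\|\varphi'\circ Y-g\|_{L^2(\sigma')}<\eta$
and
\[
I(\varphi',F',\rho')=\int|\nabla\varphi'|^2\circ Y\,d\sigma'<\int|a|^2d\sigma'+\eta .
\]
Since $\rho'\geq1$, the assertion follows from \eqref{close} and \eqref{energy}.
\end{proof}

\begin{thm}
Let $(X,\nu,\D,\gamma)$ be a local structure of index at most $k<\infty$, let
$N=\max(k+1,4)$ and $\delta>0$. Then there is an isometric embedding $(F,\rho)$
into $\R^N$ with $\|\rho-1\|_1<\delta$.
\end{thm}

\begin{proof}
We may assume $k\geq3$. By $i)$ the short pairs in $\R^N$ form a complete metric
space for the distance $\sup|F-F'|+\|\rho-\rho'\|_1$. For $u\in\D_b$ and
$n\geq1$ let $O(u,n)$ be the set of short pairs for which some
$\varphi\in C_b^\infty(\R^N)$ satisfies
\[
\|\varphi\circ F-u\|_2<1/n,\qquad I(\varphi,F,\rho)<\ce(u,u)+1/n .
\]
This set is open. It is dense, by Proposition 2.1 followed by Proposition 3.4.
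Let $u$ run through a countable subset of $\D_b$ which is dense in $\D$. By
Baire's theorem the intersection of the sets $O(u,n)$ contains pairs arbitrarily
close to $(0,1)$, and each of its elements is an isometric embedding.
\end{proof}

\section{Dirichlet integrals for symmetric and semi-Dirichlet forms}

Let $(\ce,D(\ce))$ be a symmetric Dirichlet form on $L^2(E,m)$, where $m$ is a
$\sigma$-finite measure on the Lusin measurable space $(E,\cb)$. By
\cite[Corollary 3.4]{BBR} the form is quasi-regular on a Lusin topological space
$E_1$ which contains $E$ as a Borel subset, with $m(E_1\setminus E)=0$. We fix
any such space (one may take $E_1=E$ if the form is already quasi-regular). The
index and the notation $D_e$, $\Gamma$, $\Gamma_o$, $J$ of Section 1 refer to it.

Choose a finite measure $J_0\leq J$ equivalent to $J$, and a finite measure $m_0$
equivalent to $m$. Let $\nu_0$ be the sum of $m_0$, $\Gamma_o$, the two marginals
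of $J_0$ and the unit mass at $\Delta$. Put
\[
D_0=\{u\in L^2(E_\Delta,\nu_0)\,|\ u-u(\Delta)\in D_e\},
\]
and evaluate $\ce$ and $\Gamma$ on $D_0$ by subtracting $u(\Delta)$. By $vii)$,
$(\ce,D_0)$ is closed and densely defined in $L^2(\nu_0)$. We join each pair of
points by a cable:
\[
X=E_\Delta\sqcup\big(E_\Delta\times E_\Delta\times(0,1)\big),\qquad
\nu=\nu_0+J_0\otimes ds .
\]
Let $\D$ consist of the functions $\hat u$ on $X$ whose restriction $u$ to
$E_\Delta$ is in $D_0$ and which have on the cables the form
\[
\hat u(x,y,s)=(1-s)u(x)+su(y)+w(x,y,s),\qquad w\in L^2(J;H^1_0(0,1)).
\]
We set $\gamma(\hat u)=d\Gamma(u,u)/d\nu_0$ on $E_\Delta$ and
$\gamma(\hat u)=(dJ/dJ_0)\,(\partial_s\hat u)^2$ on the cables.

\begin{lem}
$(X,\nu,\D,\gamma)$ is a local structure. If the form has index $k$, the
structure has index at most $\max(k,1)$. Moreover
\begin{equation}\label{cable}
\int\gamma(\hat u)\,d\nu=\ce(u,u)+\int\!\!\int_0^1(\partial_sw)^2\,ds\,dJ .
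\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{cable} follows from $vi)$, since $\int_0^1\partial_sw\,ds=0$. The
marginals of $J_0$ are at most $\nu_0$, and $J_0\leq J$. Hence the norm of $\D$
is equivalent to that of the separable Hilbert space
$D_0\times L^2(J;H^1_0(0,1))$. The space $\D$ is dense in $L^2(\nu)$, because
$D_0$ is dense in $L^2(\nu_0)$ and the functions $w$ are dense in
$L^2(J_0\otimes ds)$. A function $\hat u$ is in $\D$ exactly when $u\in D_0$,
$\hat u$ is absolutely continuous on $J$-almost every cable with end values
$u(x)$ and $u(y)$, and $\partial_s\hat u\in L^2(J\otimes ds)$. So the chain rule
follows from those for $\Gamma$ and for $\partial_s$. On the cables every matrix
$\gamma[H]$ has rank at most one.
\end{proof}

\begin{thm}
Let $(\ce,D(\ce))$ be a symmetric Dirichlet form on $L^2(E,m)$, where $m$ is a
$\sigma$-finite measure on a Lusin measurable space $(E,\cb)$. Let $\HH=\ell^2$
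or, if the form has finite index $k$, let $\HH=\R^N$ with $N=\max(k+1,4)$. Then
$(E,\cb)$ can be identified with a Borel subset of $\HH$, and there is a finite
measure $\mu$ on $\HH$ with compact support, such that $m\ll\mu$ and
\[
D(\ce)=\{u\in L^2(E,m)\,|\ \Dir_\mu(u)<\infty\},\qquad
\ce(u,u)=\Dir_\mu(u)\quad\mbox{for }u\in D(\ce).
\]
\end{thm}

\begin{proof}
By Lemma 4.1 and Theorem 2.2 or 3.5, the structure $(X,\nu,\D,\gamma)$ has an
isometric embedding $(F,\rho)$ into $\HH$. After a translation $F(\Delta)=0$. Let
$\mu$ be the image of $\rho\nu$ under $F$, and let $j=F|_E$. For the moment we
define $\Dir_\mu(u)$ by requiring $\varphi_n\circ j\to u$ $m$-a.e.

If $\varphi\in C^\infty_b(\HH)$ and $\varphi(0)=0$, then $\varphi\circ F\in\D$.
So $\varphi\circ j$ is an $m$-version of an element of $D_e$, whose energy is at
most $\int|\nabla\varphi|^2d\mu$ by \eqref{cable} and \eqref{short}. By $v)$,
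every $u\in L^2(m)$ with $\Dir_\mu(u)<\infty$ belongs to $D(\ce)$ and satisfies
$\ce(u,u)\leq\Dir_\mu(u)$.

Conversely let $u\in D(\ce)$ be bounded, and extend it to $\hat u\in\D$ with
$w=0$. By \eqref{iso} and \eqref{cable} there are $\varphi_n$ with
$\varphi_n\circ F\to\hat u$ in $L^2(\nu)$ and
$\limsup_n\int|\nabla\varphi_n|^2d\mu\leq\ce(u,u)$. Since $\nu$ charges $\Delta$,
we have $\varphi_n(0)\to0$, and we may subtract these constants. A subsequence of
$(\varphi_n\circ j)$ converges to $u$ $m$-a.e., so $\Dir_\mu(u)\leq\ce(u,u)$. For
unbounded $u$ apply this to the truncations of $u$ and extract a diagonal
sequence, using convergence in $m_0$-measure.

It remains to make $j$ injective. Since $D(\ce)$ is dense, every element of
$L^2(m)$ is a.e.\ equal to a Borel function of $j$. Countably many such elements
separate the points of $E$, so $j$ is injective on a set $E'\in\cb$ of full
measure. Among uncountably many disjoint segments of $\HH$ choose one, $S$, with
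$m(j^{-1}(S))=0$. Redefine $j$ on the null set $(E\setminus E')\cup j^{-1}(S)$ as
a measurable injection into $S$. This affects neither $\Dir_\mu$ nor the image of
$m$, which is absolutely continuous with respect to $\mu$ because
$m_0\leq\rho\nu$. By the Lusin--Souslin theorem, $j$ is now an isomorphism of
$(E,\cb)$ onto a Borel subset of $\HH$.
\end{proof}

\begin{remark*}
By Proposition 2.3, $\Ch_\mu$ is a strongly local Dirichlet form on the compact
set $\supp\mu$. By \eqref{cable}, for bounded $u\in D(\ce)$,
\[
\ce(u,u)=\min\{\Ch_\mu(g)\,|\ g(0)=0,\ g=u\ m\mbox{-a.e.}\}.
\]
So $\ce$ is the trace on $E$ of $\Ch_\mu$ with an absorbing point at the origin.
Traces are the forms of time changed processes \cite[Chapter 5]{CF}, which gives
the probabilistic interpretation stated in the Introduction. If $J=0$ there are
no cables, and the time changed form $(\ce,D_e\cap L^2(\rho\nu))$ is $\Ch_\mu$
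itself, restricted to the functions vanishing at $0$.
\end{remark*}

The dimension $k+1$ cannot be lowered.

\begin{prop}
Let $k\geq1$, let $m$ be Lebesgue measure on $E=[0,1]^k\times[0,1]$, and let
$\ce(u,u)=\int|\nabla_xu(x,s)|^2dx\,ds$ on $L^2([0,1];H^1((0,1)^k))$. This form
has index $k$ and admits no representation \eqref{main} with $\HH=\R^k$.
\end{prop}

\begin{proof}
The form is regular and strongly local with $\Gamma(u,u)=|\nabla_xu|^2m$, so its
index is $k$. Suppose that \eqref{main} holds for an injective Borel map
$j:E\to\R^k$. Then $h=(\arctan j_1,\dots,\arctan j_k)$ is injective and its
components belong to $D(\ce)$. Let $\varphi\in C^\infty_b(\R^k)$ with
$\varphi(0)=0$. On each set $[|j|\leq n]$ the function $\varphi\circ j\in D(\ce)$
agrees with a smooth function of $h$. Hence $\nabla_x(\varphi\circ j)$ lies a.e.\
in the span of $\nabla_xh_1,\dots,\nabla_xh_k$. By \eqref{main} and a smooth
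truncation, each coordinate $x_i$ is a weak limit in $D(\ce)$ of such functions.
Therefore $\det\nabla_xh\neq0$ a.e.

For almost every $s$, the Sobolev map $h(\cdot,s)$ thus coincides on a compact
set of positive measure with a $C^1$ map whose Jacobian does not vanish there.
So its image has positive Lebesgue measure. These images are pairwise disjoint
and uncountably many, which is impossible in $\R^k$.
\end{proof}

We end with the forms considered in \cite{BBR}. The result describes their
domain and norm; it says nothing about the antisymmetric part.

\begin{cor}
Let $(\ce,D(\ce))$ be a semi-Dirichlet form on $L^2(E,m)$, with $(E,\cb)$ and $m$
as in Theorem 4.2. Then $E$ can be identified with a Borel subset of $\ell^2$, and
there are a strictly positive $h\in D(\ce)$ and a finite measure $\mu$ with
compact support, such that $D(\ce)=\{u\in L^2(E,m)\,|\ \Dir_\mu(u/h)<\infty\}$
and
\[
\ce(u,u)+\int u^2dm=\Dir_\mu(u/h)\qquad\mbox{for }u\in D(\ce).
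\]
\end{cor}

\begin{proof}
A coercive closed form has a positivity preserving resolvent if and only if
$u^+\in D(\ce)$ and $\ce(u^+,u^-)\leq0$ for all $u\in D(\ce)$; see \cite{MR}.
Applying this to $u$ and $-u$, we see that the resolvent $(G_\alpha)$ of the
symmetric part $\widetilde\ce$ preserves positivity. Let $f\in L^2(m)$ be strictly
positive and $h=G_1f$. For $\alpha\geq1$ we have $h\geq G_\alpha f$, and
$\alpha G_\alpha f\to f$, so $h>0$ a.e. Also $\alpha G_{\alpha+1}h\leq h$ for all
$\alpha>0$. The closed symmetric form
$(v,v')\mapsto\widetilde\ce(hv,hv')+\int vv'h^2dm$ on $L^2(h^2m)$ has the
sub-Markovian resolvent $v\mapsto h^{-1}G_{\alpha+1}(hv)$. It is thus a Dirichlet
form, and Theorem 4.2 applies to it.
\end{proof}

\section*{Appendix}

\noindent{\bf Proof of Lemma 3.2.}
We use the Nash--Kuiper theorem \cite{Na}, \cite{Ku} in the following form: a
smooth embedding of a closed ball of $\R^k$ into $\R^{k+1}$, whose differential
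has norm less than one, is a uniform limit of $C^1$ isometric embeddings.

Let $\Pi_1,\dots,\Pi_n$ be the planes. If $y\notin\Pi_j$, the linear span of
$\Pi_j-y$ has dimension $k+1=N$. Almost every linear map $L':\R^M\to\R^N$ is
injective on this span, and then $L'y\notin L'\Pi_j$. By Fubini's theorem we can
choose $L'$ with $\|L'\|<1$ and $\|L'-L\|<\eta$ such that, for each $j$, $L'$ is
injective on $\Pi_j$ and $L'y\notin L'\Pi_j$ for $\sigma$-a.e.\ $y\notin\Pi_j$.
The sets
\[
O_j=\{y\in\Pi_j\,|\ L'y\notin L'\Pi_i\mbox{ for all }i<j\}
\]
are disjoint and relatively open in their planes. Their union carries
$\sigma|_\Pi$, and $L'$ is injective on it. By the Vitali--Besicovitch covering
theorem, finitely many disjoint $k$-balls, each contained in some $O_j$, cover
$\Pi$ up to $\sigma$-measure less than $\eta$. Enlarging them slightly twice, we
get concentric $k$-balls $B_i\subset(B_i^*)^\circ$ with
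$\sigma(\Pi\setminus\bigcup_iB_i^\circ)<\eta$, such that the $B_i^*$ are still
disjoint and contained in the sets $O_j$.

Let $\pi_i$ be the orthogonal projection onto the plane of $B_i$. Choose smooth
functions $0\leq\zeta_i\leq1$ with disjoint compact supports, such that
$\zeta_i=1$ near $B_i$ and $\pi_i(\supp\zeta_i)\subset(B_i^*)^\circ$. For
$\beta>0$ take $C^1$ isometric embeddings $\psi_i:B_i^*\to\R^N$ with
$|\psi_i-L'|\leq\beta$, and put
\[
\Psi=L'+\sum_i\zeta_i\,(\psi_i-L')\circ\pi_i .
\]
Then $\Psi=\psi_i$ on $B_i$, $|\Psi-L'|\leq\beta$ and
$\|D\Psi\|\leq3+\beta\max_i\sup|\nabla\zeta_i|$. The compact sets $L'B_i$ are
disjoint, so $a)$ and $b)$ hold for small $\beta$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma 3.3.}
For $S\in\Sigma$ let $\ell_S$ be the affine function on $\R^N$ with gradient $a_S$
such that $\ell_S\circ Y=g$ on the simplex $S$. Let $n$ be so large that
$\lambda_n\geq\max_S|a_S|$. Choose compact sets
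$K_S\subset\{t\,|\,\supp t=S\}\setminus Z_n$ whose union has a complement $Z_n'$
of measure at most $\sigma'(Z_n)+\lambda_n^{-2}$. The compact sets $Y(K_S)$ are
disjoint, and the function equal to $\ell_S$ on $Y(K_S)$ is
$\|g\|\lambda_n$-Lipschitz on their union. Hence, for small $\varepsilon$, the
function equal to $\ell_S$ on the $\varepsilon$-neighbourhood of $Y(K_S)$ is
$(\|g\|+1)\lambda_n$-Lipschitz and bounded by $\|g\|+1$. Extend it to $\R^N$ with
the same two bounds, and convolve with an even mollifier of radius
$\varepsilon/2$. We obtain $f_n\in C^\infty_b(\R^N)$ with
\[
|f_n|\leq\|g\|+1,\qquad|\nabla f_n|\leq(\|g\|+1)\lambda_n,
\]
such that $f_n\circ Y=g$ and $\nabla f_n\circ Y=a$ outside $Z_n'$. Since
$\lambda_n^2\sigma'(Z_n')$ is bounded, $f_n\circ Y\to g$ in $L^2(\sigma')$, while
$\nabla f_n\circ Y$ is bounded in $L^2(\sigma')$ and tends to $a$ in measure,
hence weakly. By Mazur's lemma, suitable convex combinations $\varphi_n$ of the
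tails of $(f_n)$ have the required properties.\hfill$\Box$

\end{document}
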